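# The sharp Landau inequality for sequences

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $\|\Delta x\|_p^2\le 2^{2/p-1}\|x\|_p\|\Delta^2x\|_p$ for all $x\in\ell^p(\mathbb Z)$ and $1\le p\le2$, and that the constant is best possible. To our knowledge, the best constant was previously known only for $p=1,2,\infty$. We also find it for a two-parameter family of inequalities with three different norms. The range $2<p<\infty$ remains open.

## 1. Introduction

### 1.1. Historical remarks

For a sequence $x=(x_n)_{n\in\mathbb Z}$, put $(\Delta x)_n=x_{n+1}-x_n$. Let $K(p)$ and $C(p)$ be the best constants in
$$\|f'\|_{L^p(\mathbb R)}^2\le K(p)\,\|f\|_{L^p(\mathbb R)}\|f''\|_{L^p(\mathbb R)},\qquad \|\Delta x\|_p^2\le C(p)\,\|x\|_p\|\Delta^2x\|_p .$$
The first inequality goes back to Landau [10] and Hadamard. The values $K(2)=1$ and $K(1)=K(\infty)=2$ are classical, see [9]. Bounds for other $p$ are given in [4].

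For sequences, Copson [2] proved that $C(2)=1$. One also has $C(1)=C(\infty)=2$ and $C(p)\le2$ for every $p$, see [3, 9]. The remaining exponents were studied by Gindler and Goldstein [5], Kaper and Spellman [6], and Kwong and Zettl [7, 8].

The three known values suggested that $C(p)=K(p)$. Kwong and Zettl [8] showed that in fact $C(p)>K(p)$ for many $p$, and they proved a discrete inequality with three different norms. The determination of $C(p)$ for $p\ne1,2,\infty$ is recorded as open in [7, 8, 9], and we know of no further exact value. Here we compute $C(p)$ for all $p\in[1,2]$.

Several ingredients are classical. Cutting the line into intervals and recombining them by Hölder's inequality is the usual way to prove such estimates [9, 11]. Majorizing a local extremal problem by a concave function is the scheme of the Bellman function method [12]. Our comparison of two norms of a concave profile is in the spirit of Berwald's inequality [1]. The lower bound for $C(p)$ is elementary, and we claim no novelty for it. The new point is a rule for cutting a sequence *between* two integers without losing sharpness.

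### 1.2. Structure of the paper

Section 2 introduces a local extremal problem and states the results. Section 3 studies two auxiliary functions. In Section 4 we prove the local estimate and glue its copies together. Section 5 shows that the constant is sharp. Section 6 contains two corollaries and a conjecture for $p>2$.

## 2. Setting and sketch of proof

### 2.1. Setting

We consider exponents satisfying
$$1\le p\le r\le\infty,\qquad \frac2q=\frac1p+\frac1r,\qquad q\le2.\tag{2.1}$$
The main case is $p=q=r$. The endpoints $q=1,2$ are treated at the start of Subsection 4.2. In all auxiliary constructions we assume $1<q<2$ and write
$$\varepsilon=q-1,\qquad \rho=\varepsilon+\frac1\varepsilon>2,\qquad \alpha=\frac q2,\qquad\beta=1-\frac q2 .$$
A prime on an exponent denotes its conjugate, so $q'=1+1/\varepsilon$.

We need two functions on $[0,1]$. The *counting function* is
$$k(t)=\frac{t^q-\varepsilon t^{q'}}{1-\varepsilon}.$$
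The *sharing function* is $\chi(\theta)=\alpha\theta+\beta\sigma(\theta)$, where
$$\sigma(\theta)=\begin{cases}\theta(5\theta)^\varepsilon,&0\le\theta\le\frac15,\\ \theta,&\frac15\le\theta\le\frac45,\\ 1-\sigma(1-\theta),&\frac45\le\theta\le1.\end{cases}$$
By construction,
$$\chi(1)=1,\qquad\chi(\theta)+\chi(1-\theta)=1.\tag{2.2}$$

### 2.2. Descents and their Bellman function

**Definition 2.1.** A *descent* is a finite sequence
$$f_0>f_1>\dots>f_j>0\ge f_{j+1},\qquad j\ge0.$$
Its slopes are $s_n=f_n-f_{n+1}$. Put $\theta_n=1$ for $n<j$ and $\theta_j=f_j/s_j\in(0,1]$, and define
$$Y(f)=\sum_{n=0}^j\chi(\theta_n)s_n^q,\qquad E(f)=f_0s_0+\sum_{n=1}^jf_n(s_n-s_{n-1})_+,\qquad N(f)=1+2\sum_{n=1}^jk\Big(\frac{f_n}{f_0}\Big).$$

The Bellman function of the local problem is the supremum of $Y(f)$ over descents with prescribed $E(f)$ and $N(f)$. We will show that it is majorized by
$$G(E,N)=E^\alpha N^\beta .$$
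The function $G$ is increasing in each variable, concave, and linear along rays from the origin. Hence
$$\sum_iG(E_i,N_i)\le G\Big(\sum_iE_i,\sum_iN_i\Big).\tag{2.3}$$

A sequence will be cut into descents issuing from its peaks. An edge on which the sequence changes sign belongs to two descents, and (2.2) says that their shares add up to one.

The proportional rule $\chi(\theta)=\theta$ would not work. With that rule, the descent $(1,t,2t-1)$ has $Y/E^\alpha=(1-t)^{-\beta}$ and $N=1+O(t^q)$, so the majorization fails for small $t$. Our rule passes a small part of such an edge to the descent on the other side.

### 2.3. Main results

**Theorem 2.2.** *Let $p,q,r$ satisfy (2.1). For every real sequence $x\in\ell^p(\mathbb Z)$,*
$$\|\Delta x\|_q^2\le2^{2/q-1}\,\|x\|_p\,\|\Delta^2x\|_r ,\tag{2.4}$$
*and the constant is best possible. In particular, $C(p)=2^{2/p-1}$ for $1\le p\le2$.*

**Corollary 2.3.** *Let $1\le p\le2$, and let $X$ be a subspace of a real or complex space $L^p(\mu)$. Inequality (2.4) with $p=q=r$ holds for $X$-valued sequences. Moreover, every linear isometry $U\colon X\to X$ satisfies*
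$$\|(U-I)g\|^2\le2^{2/p-1}\|g\|\,\|(U-I)^2g\|,\qquad g\in X.$$

**Corollary 2.4.** *For every $p\in(1,2)$,*
$$K(p)\le\Big(2-\frac1{pp'+1}\Big)^{2/p-1}<C(p).$$

## 3. Preparation for the local estimate

### 3.1. The counting function

We have $k(0)=0$, $k(1)=1$, and
$$k'(t)=\frac{q}{1-\varepsilon}\big(t^\varepsilon-t^{1/\varepsilon}\big).$$
Thus $k'$ is non-negative and concave, and it vanishes at $0$ and $1$. Since $k(t)/t^q$ decreases,
$$k(t)\ge(t/t_0)^q\,k(t_0),\qquad0<t\le t_0\le1.\tag{3.1}$$
Direct integration gives
$$\int_0^1k=\frac{\rho+3}{2\rho+5}.\tag{3.2}$$

**Lemma 3.1.** *We have*
$$\rho\,(k(t)-t)\ge\begin{cases}t(1+\log t),&0<t\le\frac12,\\ 2(1-\log2)\,t(1-t),&\frac12\le t\le1.\end{cases}$$

*Proof.* The function
$$g(u)=e^uk(e^{-u})=\frac{e^{-\varepsilon u}-\varepsilon e^{-u/\varepsilon}}{1-\varepsilon}$$
solves $g''+\rho g'+g=0$ with $g(0)=g'(0)=1$. So $J(u)=\int_0^u(g-1)$ solves
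$$J''+\rho J'+J=1-u,\qquad J(0)=J'(0)=0.$$
Therefore
$$J(u)=\int_0^uH(u-v)(1-v)\,dv,\qquad H(u)=\frac{e^{-\varepsilon u}-e^{-u/\varepsilon}}{1/\varepsilon-\varepsilon}\ge0 .$$
The identity $H'+\rho H+\int_0^uH=1$, evaluated at the maximum point of $H$, gives $\rho H\le1$. Since $(1-v)_+\le e^{-v}$, it follows that $\rho J(u)\le1-e^{-u}$.

Put $w=\rho(g-1)+u-1=-J''-J$. Then $w(0)=-1$ and $w'+\rho w=1-\rho J\ge e^{-u}$. As $\rho>2$,
$$e^{\rho u}w(u)\ge-1+\int_0^ue^{(\rho-1)v}\,dv\ge e^u-2 .$$
Hence $w(u)\ge0$ for $u\ge\log2$. With $t=e^{-u}$, this is the first estimate.

Next, let $\varphi(t)=\rho(k(t)-t)-2(1-\log2)t(1-t)$. Its derivative is concave and $\varphi(0)=0$, so $\varphi(t)/t=\int_0^1\varphi'(tv)\,dv$ is concave. This quotient is non-negative at $t=\frac12$ by the first estimate, and it vanishes at $t=1$. The second estimate follows. ∎

### 3.2. Linear descents

For $L>1$, put
$$\Phi(L)=1+2\sum_{1\le n<L}k\Big(1-\frac nL\Big)-L .$$
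This is the amount by which $N$ exceeds $L$ for the descent $f_n=1-n/L$.

**Lemma 3.2.** *We have $\Phi(L)\ge0$ for $L\ge\frac65$, and $\rho\,\Phi(L)\ge0.105$ for $L\ge\frac95$.*

*Proof.* **Case $\frac65\le L\le2$.** Let $t=1-1/L\in[\frac16,\frac12]$. Then
$$\Phi=2(k(t)-t)+\frac{t(1-2t)}{1-t}.$$
By Lemma 3.1 and $\rho>2$,
$$\rho\Phi\ge2t\Big[3+\log t-\frac1{1-t}\Big].$$
The bracket is concave. It equals $\frac95-\log6>0$ at $t=\frac16$, and it exceeds $0.3$ at $t=\frac49$ and at $t=\frac12$. So $\Phi\ge0$. If $L\ge\frac95$, then $t\ge\frac49$ and $\rho\Phi>0.26$.

**Case $2<L\le3$.** Let $t=1-2/L\in(0,\frac13]$. The two arguments of $k$ are $t$ and $t_1=(1+t)/2$, and
$$\Phi=2(k(t)-t)+2(k(t_1)-t_1)+\frac{t(1-3t)}{1-t}.$$
In the same way as before,
$$\rho\Phi\ge2t\Big[4+\log t-\frac2{1-t}\Big]+(1-\log2)(1-t^2).$$
The second summand exceeds $0.272$. For $t\le\frac15$, the first is at least
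$$2t\big(\tfrac32+\log t\big)\ge-2e^{-5/2}>-0.165 .$$
On $[\frac15,\frac13]$ the bracket is concave and exceeds $-0.11$ at both ends, so the first summand exceeds $-0.074$. In both ranges, $\rho\Phi>0.107$.

**Case $L\ge3$.** Let $B(u)=\{u\}(1-\{u\})$, where $\{u\}$ is the fractional part. Apply the identity
$$F(n)+F(n+1)=2\int_n^{n+1}F+\int_n^{n+1}BF''$$
to $F(u)=k(1-u/L)$, extended by zero for $u>L$. This is legitimate because $F'$ is absolutely continuous. Summing over $n\ge0$ and using (3.2), we get
$$\Phi(L)=\frac L{2\rho+5}+\frac1L\int_0^1B\big(L(1-t)\big)\,k''(t)\,dt.\tag{3.3}$$

Suppose first that $\rho\le11$. We have $0\le B\le\frac14$, and the negative part of $k''$ has integral $\max k'$. The maximum is attained where $t^{1/\varepsilon-\varepsilon}=\varepsilon^2$, so
$$\max k'=q^2\varepsilon^{2\varepsilon^2/(1-\varepsilon^2)}\le q^2e^{-\varepsilon^2}\le\frac{q^2}{1+\varepsilon^2}=1+\frac2\rho .$$
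Now (3.3) yields
$$\rho\Phi\ge\frac{3\rho}{2\rho+5}-\frac{\rho+2}{12}.$$
The right-hand side is concave in $\rho$. It equals $\frac13$ at $\rho=2$ and $\frac5{36}>0.105$ at $\rho=11$.

Suppose now that $\rho>11$, so that $\varepsilon<0.092$. We use the bounds
$$B\big(L(1-t)\big)\le L(1-t),\qquad k''(t)\ge-\frac{q\,t^{1/\varepsilon-1}}{\varepsilon(1-\varepsilon)} .$$
Since $\int_0^1(1-t)t^{1/\varepsilon-1}dt=\varepsilon^2/q$, the last term of (3.3) is at least $-\varepsilon/(1-\varepsilon)$. Thus
$$\rho\Phi\ge\frac{11}9-\frac{1+\varepsilon^2}{1-\varepsilon}>0.11 .\qquad∎$$

### 3.3. The sharing function

Put $\lambda(\theta)=\theta$ for $\theta\le\frac45$, and $\lambda(\theta)=\min(1,\ \theta+0.105/\rho)$ for $\theta>\frac45$.

**Lemma 3.3.** *The function $\chi(\theta)/\theta^q$ is non-increasing on $(0,1]$, and $\chi(\theta)\le\theta^\alpha\lambda(\theta)^\beta$ there.*

*Proof.* The ratio $\sigma(\theta)/\theta^q$ is constant on $(0,\frac15]$ and decreasing on $[\frac15,\frac45]$. On $[\frac45,1]$ we have $\sigma(\theta)\ge\theta$, whence
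$$\sigma'(\theta)=q\,(5(1-\theta))^\varepsilon\le q\le q\,\sigma(\theta)/\theta .$$
Since $\theta/\theta^q$ also decreases, the first assertion follows.

If $\theta\le\frac45$, then $\chi(\theta)\le\theta$, which is the second assertion. Let $\theta>\frac45$, and put
$$\delta=1-\theta,\qquad\tau=\sigma(\theta)-\theta=\delta\big(1-(5\delta)^\varepsilon\big).$$
Then
$$\chi(\theta)=\theta+\beta\tau\le\theta^\alpha\big(\theta e^{\tau/\theta}\big)^\beta .$$
It remains to show that $\theta e^{\tau/\theta}\le\lambda(\theta)$.

First, $\tau\le\delta(1-5\delta)\le\delta\theta$, so $\theta e^{\tau/\theta}\le\theta e^\delta\le1$. Second, the maximum of $v(1-v^\varepsilon)$ on $[0,1]$ is $\varepsilon q^{-q'}$, and
$$q^{q'}=(1+\varepsilon)^{1+1/\varepsilon}\ge2(1+\varepsilon^2).$$
Hence $\tau\le1/(10\rho)$ and $\tau/\theta\le\frac1{16}$. As $e^v\le1+1.05v$ on $[0,\frac1{16}]$, we obtain $\theta e^{\tau/\theta}\le\theta+0.105/\rho$. ∎

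## 4. Local and global estimates

### 4.1. Local theorem

**Proposition 4.1.** *Every descent satisfies $Y\le G(E,N)$.*

*Proof.* If $j=0$, then $E=\theta_0s_0^2$ and $N=1$, and the claim follows from Lemma 3.3 because $\lambda\le1$.

Let $j\ge1$. By homogeneity, assume $f_0=1$. Put
$$S_n=\max(s_0,\dots,s_n),\qquad\delta_n=\frac{\theta_ns_n}{S_n}\in(0,\theta_n],\qquad L=\sum_{n=0}^j\delta_n .$$
Then $\delta_0=1$, $1<L\le j+1$, and $f_n=\sum_{i=n}^j\delta_iS_i$ for $n\le j$.

We estimate the three functionals in these terms. Since $S_n-S_{n-1}\le(s_n-s_{n-1})_+$, summation by parts gives
$$E\ge f_0S_0+\sum_{n=1}^jf_n(S_n-S_{n-1})=\sum_{n=0}^j\delta_nS_n^2.\tag{4.1}$$
The first assertion of Lemma 3.3 gives
$$\chi(\theta_n)s_n^q\le\chi(\delta_n)S_n^q.\tag{4.2}$$
The sequence $S_i$ is non-decreasing, and its mean with weights $\delta_i$ is $1/L$. Therefore
$$1-f_n=\sum_{i<n}\delta_iS_i\le\frac1L\sum_{i<n}\delta_i\le\frac nL ,\qquad n\le j.$$
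Since $k$ increases and $L\le j+1$, we conclude that
$$N\ge L+\Phi(L).\tag{4.3}$$

**Case $L\ge\frac65$.** For $n<j$ we have
$$s_n^q=\delta_n^qS_n^q\le\delta_nS_n^q=G(\delta_nS_n^2,\delta_n).$$
By (4.2) and Lemma 3.3, the last summand of $Y$ is at most $G(\delta_jS_j^2,\lambda(\delta_j))$. So (2.3) and (4.1) give
$$Y\le G\big(E,\ L+\lambda(\delta_j)-\delta_j\big).$$
If $\delta_j\le\frac45$, then $\lambda(\delta_j)-\delta_j=0$. Otherwise $L>\frac95$ and $\lambda(\delta_j)-\delta_j\le0.105/\rho$. In both cases Lemma 3.2 gives $\lambda(\delta_j)-\delta_j\le\Phi(L)$, and (4.3) finishes the argument.

**Case $L=1+\delta$ with $0<\delta<\frac15$.** The ratio $\chi(t)/t$ increases on $(0,\frac15]$. Thus $\chi(\delta_n)\le c\,\delta_n$ for $n\ge1$, where $c=\chi(\delta)/\delta\le1$.

Let $P=\delta^{-1}\sum_{n\ge1}\delta_nS_n^q$, and note that $P\ge S_0^q$. By (4.2), Jensen's inequality and (4.1),
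$$\frac Y{1+c\delta}\le\frac{S_0^q+c\delta P}{1+c\delta}\le\frac{S_0^q+\delta P}{1+\delta}\le\Big(\frac EL\Big)^\alpha .$$
Put $\tau=\delta-\sigma(\delta)\ge0$. Then $1+c\delta=L-\beta\tau\le Le^{-\beta\tau/L}$, whence
$$Y\le E^\alpha\big(Le^{-\tau/L}\big)^\beta\le G\Big(E,\ 1+\sigma(\delta)+\frac{\tau^2}2\Big).$$

It remains to bound $N$ from below. With $v=5\delta\in(0,1)$, we have $\sigma(\delta)=v^q/5$ and $\tau\le v(1-v)/5$. The inequality $\Phi(\frac65)\ge0$ says that $2k(\frac16)\ge\frac15$. So (4.3) and (3.1) give
$$N-1\ge2k\Big(\frac v{5+v}\Big)\ge\frac15\Big(\frac{6v}{5+v}\Big)^q\ge\frac{v^q}5+\frac{v^q(1-v)}{30}\ge\sigma(\delta)+\frac{\tau^2}2 .\qquad∎$$

### 4.2. Gluing the descents

We now prove (2.4). Since $p\le q\le r$ and $p<\infty$, we may assume that $x$ has finite support. For $q=2$ the inequality follows from summation by parts and Hölder's inequality. The case $q=1$ forces $p=r=1$, and it is the limit of the cases $p=q=r>1$. So let $1<q<2$. Then $1<r<\infty$.

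Place $x$ on a long cycle $\mathbb Z/m\mathbb Z$, which does not change the three norms. By continuity, we may assume that $x_n\ne0$ and $x_n\ne x_{n+1}$ for all $n$ on the cycle. Write $z_n=x_{n+1}-2x_n+x_{n-1}$.

**Cutting.** Call $n$ a *peak* if $\eta x_n>\eta x_{n\pm1}$, where $\eta=\operatorname{sign}x_n$. Starting at a peak, move in either direction and record the values $f_0,f_1,\dots$ of $\eta x$. They decrease until one of two things happens.

1. We reach a negative value $f_{j+1}$. Then $(f_0,\dots,f_{j+1})$ is a descent.
2. We reach a positive local minimum $f_{j+1}=\mu$. Then $(f_0-\mu,\dots,f_{j+1}-\mu)$ is a descent with $\theta_j=1$.

The *hill* of the peak consists of the peak and the vertices numbered $1,\dots,j$ in each of its two descents. From each such vertex there is only one way to climb, so distinct hills are disjoint.

An edge on which $x$ keeps its sign lies in exactly one descent, with weight $1$. An edge on which $x$ changes sign is the last edge of exactly two descents, with parameters $\theta$ and $1-\theta$. By (2.2),
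$$\|\Delta x\|_q^q=\sum_AY_A,\tag{4.4}$$
where $A$ runs over the hills and $Y_A$ is the sum of $Y$ over the two descents of $A$.

**One hill.** Let $M$ be the value of $|x|$ at the peak of $A$, and put $t_n=|x_n|/M$. The two initial slopes add up to the value of $|z|$ at the peak. Subtracting $\mu$ decreases both $f_i$ and $f_i/f_0$. Hence Proposition 4.1 and (2.3) give
$$Y_A\le G\Big(\sum_{n\in A}|x_nz_n|,\ 2\sum_{n\in A}k(t_n)\Big).\tag{4.5}$$

Put $a=1/p$, $b=1/r'$ and $\gamma=a-b=2/q-1=\beta/\alpha$. For fixed $t\in(0,1]$, the function $\psi(s)=s\,t^{1/s}$ is convex on $(0,\infty)$, and
$$\gamma\,k(t)=\psi(1/q)-\psi(1/q').$$
Since $p\le q$, the interval $[b,a]$ is a translate of $[1/q',1/q]$ to the right. By convexity,
$$b\,t^{r'}+\gamma\,k(t)\le a\,t^p .$$
Summing over $A$ and applying the weighted arithmetic–geometric mean inequality, we get
$$\Big(\sum_At_n^{r'}\Big)^{b}\Big(\sum_Ak(t_n)\Big)^\gamma\le\Big(\sum_At_n^p\Big)^a .$$
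Together with (4.5) and Hölder's inequality, this yields
$$Y_A^{1/\alpha}\le2^\gamma\,\|z\|_{\ell^r(A)}\,M\Big(\sum_At_n^{r'}\Big)^b\Big(\sum_Ak(t_n)\Big)^\gamma\le2^\gamma\,\|x\|_{\ell^p(A)}\|z\|_{\ell^r(A)} .$$

**Summation.** The hills are disjoint and $\alpha/p+\alpha/r=1$. By (4.4) and Hölder's inequality,
$$\|\Delta x\|_q^q\le2^\beta\sum_A\|x\|_{\ell^p(A)}^\alpha\|z\|_{\ell^r(A)}^\alpha\le2^\beta\|x\|_p^\alpha\|z\|_r^\alpha .$$
Raising this to the power $1/\alpha$ gives (2.4). ∎

## 5. Optimizers

The descent $(M,0)$ gives equality in Proposition 4.1. Gluing such descents with alternating signs produces the sequence $0,1,0,-1,\dots$ of period four.

Let $x_n=\sin(\pi n/2)$ for $0\le n\le4m$, and $x_n=0$ otherwise. As $m\to\infty$,
$$\|x\|_p=(2m)^{1/p},\qquad\|\Delta x\|_q=(4m)^{1/q},\qquad\|\Delta^2x\|_r=(2+o(1))(2m)^{1/r}.$$
Therefore
$$\frac{\|\Delta x\|_q^2}{\|x\|_p\|\Delta^2x\|_r}\longrightarrow2^{2/q-1}.$$
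This completes the proof of Theorem 2.2.

**Remark 5.1.** The condition $p\le r$ cannot simply be removed. For $r=1<p<\infty$, the sequences $x_n=(m-|n|)_+$ give the limiting ratio $(p+1)^{1/p}$, which exceeds $2^{1/p}=2^{2/q-1}$.

## 6. Related questions and further development

### 6.1. Isometries

*Proof of Corollary 2.3.* For complex $w$ we have $|w|^p=c_p\int_0^{2\pi}|\operatorname{Re}(e^{i\phi}w)|^p\,d\phi$. So a complex $L^p$ space is real-linearly isometric to a subspace of a real one, and it suffices to treat the real case.

At almost every point of the measure space, Theorem 2.2 gives
$$\sum_n|(\Delta x)_n|^p\le2^{1-p/2}\Big(\sum_n|x_n|^p\Big)^{1/2}\Big(\sum_n|(\Delta^2x)_n|^p\Big)^{1/2}.$$
Integration and the Cauchy–Schwarz inequality prove the first assertion.

For the second, take $x_n=U^ng$ for $0\le n\le m$, and $x_n=0$ otherwise. Then $\|\Delta^ix\|_p^p=m\|(U-I)^ig\|^p+O(1)$ for $i=0,1,2$. It remains to let $m\to\infty$. ∎

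The shift on $\ell^p(\mathbb Z)$ shows that the constant for isometries cannot be improved.

### 6.2. Comparison with the line

*Proof of Corollary 2.4.* Take $p=q=r$. By approximation, it suffices to prove the inequality for non-constant real trigonometric polynomials $F$ on a circle of arbitrary length. Complex functions are then covered as in Subsection 6.1.

Split the circle into arcs on which $|F|$ decreases from a local maximum to a local minimum, possibly zero. On one such arc, subtract the terminal value and normalize. We obtain a function $f$ on $[0,T]$ that decreases from $1$ to $0$ and has $f'(0)=0$. Put
$$s=-f',\qquad S(t)=\max_{[0,t]}s,\qquad u(t)=\int_0^t\frac sS,\qquad L=u(T).$$
Since $0\le S'\le|f''|$ almost everywhere,
$$\int s^p\,dt\le\int S^p\,du\le G\Big(\int S^2du,\ L\Big),\qquad\int S^2du=\int f\,dS\le\int f|f''|\,dt .$$
As in the proof of (4.3), $f\ge1-u/L$. Hence
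$$\int k(f)\,dt\ge\int k(f)\,du\ge L\int_0^1k .$$

Thus (4.5) holds for the union of the two arcs issuing from each local maximum, with integrals in place of sums. By (3.2), the factor $2$ is replaced by
$$\Big(\int_0^1k\Big)^{-1}=2-\frac1{\rho+3}=2-\frac1{pp'+1}.$$
The rest of Subsection 4.2 applies without change. ∎

### 6.3. A conjecture

We have not determined $C(p)$ for $2<p<\infty$. The proof above relies on the concavity of $G$, which fails for $q>2$. Truncations of the periodic sequence $1,1,-1,-1,\dots$ show that $C(p)\ge2^{1-2/p}$. This is also the value obtained by formally interpolating between $C(2)$ and $C(\infty)$. To our knowledge, interpolation bounds of this form for Landau constants were first considered by Gindler and Goldstein, see [9].

**Conjecture 6.1.** *For $2<p<\infty$, we have $C(p)=2^{1-2/p}$.*

The conjectured inequality does hold for real sequences with $\|\Delta^2x\|_p\ge2\|x\|_p$. To see this, recall the standard estimate
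$$(a-b)\big(|a|^{p-2}a-|b|^{p-2}b\big)\ge2^{2-p}|a-b|^p,\qquad p\ge2.$$
Apply it to consecutive terms of $x$, sum by parts, and use Hölder's inequality. This gives
$$\|\Delta x\|_p^p\le2^{p-2}\|x\|_p^{p-1}\|\Delta^2x\|_p\le2^{p/2-1}\big(\|x\|_p\|\Delta^2x\|_p\big)^{p/2}.$$
The case $\|\Delta^2x\|_p<2\|x\|_p$ is open.

## References

1. L. Berwald, *Verallgemeinerung eines Mittelwertsatzes von J. Favard für positive konkave Funktionen*, Acta Math. **79** (1947).
2. E. T. Copson, *Two series inequalities*, Proc. Roy. Soc. Edinburgh Sect. A **83** (1979).
3. Z. Ditzian, *Discrete and shift Kolmogorov type inequalities*, Proc. Roy. Soc. Edinburgh Sect. A **93** (1983).
4. Z. M. Franco, H. G. Kaper, M. K. Kwong, A. Zettl, *Bounds for the best constant in Landau's inequality on the line*, Proc. Roy. Soc. Edinburgh Sect. A **95** (1983).
5. H. A. Gindler, J. A. Goldstein, *Dissipative operators and series inequalities*, Bull. Austral. Math. Soc. **23** (1981).
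6. H. G. Kaper, B. E. Spellman, *Best constants in norm inequalities for the difference operator*, Trans. Amer. Math. Soc. **299** (1987).
7. M. K. Kwong, A. Zettl, *Extremals in Landau's inequality for the difference operator*, Proc. Roy. Soc. Edinburgh Sect. A **107** (1987).
8. M. K. Kwong, A. Zettl, *Landau's inequality for the difference operator*, Proc. Amer. Math. Soc. **104** (1988).
9. M. K. Kwong, A. Zettl, *Norm Inequalities for Derivatives and Differences*, Lecture Notes in Math. **1536**, Springer, 1992.
10. E. Landau, *Einige Ungleichungen für zweimal differentiierbare Funktionen*, Proc. London Math. Soc. (2) **13** (1913).
11. L. Nirenberg, *On elliptic partial differential equations*, Ann. Scuola Norm. Sup. Pisa (3) **13** (1959).
12. A. Osękowski, *Sharp Martingale and Semimartingale Inequalities*, Monografie Matematyczne **72**, Birkhäuser, 2012.
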